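\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ave}{\operatorname*{Ave}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\allowdisplaybreaks

\begin{document}

\title{A Maxwell principle for all convex bodies\\ via stochastic localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We show that, in every orthonormal basis, a typical family of $k=o(\sqrt n)$ coordinates of an isotropic log-concave random vector in $\R^n$ is asymptotically independent. The quadratic Wasserstein distance to the product of the one-dimensional marginals is on average at most $Ck/\sqrt n$, which is optimal for all $2\le k\le n$. For isotropic measures this is the rate recently suggested by Arnese and Lacker, in a stronger metric. We prove the same bound in total variation up to a power of $\log n$. No symmetry, smoothness or product structure is assumed. As a consequence, the thin shell of a typical coordinate projection of any isotropic convex body has Gaussian fluctuations. The proofs use stochastic localization to interpolate between a measure and the product of its marginals, together with estimates for the barycenters of parallel sections.
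\end{abstract}

\section{Introduction and main results}

A guiding idea of asymptotic geometric analysis is that convexity can replace independence in high dimensions. The central limit theorem for convex bodies \cite{K07} is one expression of this idea, and the thin-shell and Kannan--Lov\'asz--Simonovits (KLS) conjectures are two more. Both conjectures are now theorems. The first was proved by Klartag and Lehec \cite{KL25}, with the sharp constant found by Chen and Klartag \cite{CK}. The second was proved by Bizeul, Klartag and Lehec \cite{BKL}, by Balasubramanian and Kasiviswanathan \cite{BK}, and by Song and Zhang (see the account in \cite{KL26}).

For special bodies the idea holds literally, because the coordinates really are almost independent. For the sphere and the simplex this is the Maxwell principle, quantified by Diaconis and Freedman \cite{DF}, and Rachev and R\"uschendorf \cite{RR} extended it to $\ell_p^n$. Kabluchko and Prochno \cite{KP} compared the uniform distribution on an Orlicz ball with a product of Gibbs measures. This comparison underlies the thin-shell estimates of Alonso-Guti\'errez and Prochno \cite{AP}, which are the starting point of the present paper. Asymptotic independence of coordinates was then proved for Orlicz balls in \cite{JP,BW} and for certain Lorentz balls in \cite{KPS}. Each of these results uses an explicit formula for the body.

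How much of this independence is due to convexity alone? The central limit theorem does not answer the question. It concerns random subspaces, whereas marginals in a prescribed basis need not be Gaussian. Any given pair of coordinates may be strongly dependent, so one has to ask about typical sets of coordinates. The closest earlier work is due to Arnese and Lacker \cite{AL}. They proved that typical $k$-dimensional coordinate marginals of a log-concave measure are close to product measures in the bounded-Lipschitz distance, with $k$ allowed to grow like a power of $n$. Their proof rests on an improved subadditivity inequality for entropy. They suggested that the optimal bound might be $O(k/\sqrt n)$, leaving aside the dependence on a parameter of the measure. We prove this bound for all isotropic log-concave measures, and we show that up to logarithms it even holds in total variation.

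\subsection{The main results}

For a random vector $X$ in $\R^n$, $n\ge2$, let $\bar X$ be a random vector with independent coordinates such that $\bar X_i$ has the law of $X_i$. For $S\subset\{1,\dots,n\}$ put $X_S=(X_i)_{i\in S}$, and let $\Ave_{|S|=k}$ denote the average over all subsets of size $k$. The Wasserstein distances $W_1$ and $W_2$ refer to the Euclidean norm, with no normalization by the dimension.

\begin{thmalpha}\label{thm:A}
Let $X$ be a log-concave random vector in $\R^n$ with $\Var X_i=1$ for all $i$, and let $\lambda=\|\Cov X\|_{op}$. Then, for every $1\le k\le n$,
\[
\Ave_{|S|=k}W_2^2(X_S,\bar X_S)\le C\lambda^{4/3}\,\frac{k^2}{n},
\]
where $C$ is an absolute constant.
\end{thmalpha}

The main case is that of an isotropic vector, where $\lambda=1$ in every orthonormal basis. Since $W_2$ dominates the bounded-Lipschitz distance, Theorem \ref{thm:A} then gives the rate suggested in \cite{AL}. For coordinates with arbitrary variances see Remark \ref{rem:general}.

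Our second result controls all events simultaneously. This includes events that depend on the behavior of the coordinates at the edge of their support.

\begin{thmalpha}\label{thm:B}
Under the assumptions of Theorem \ref{thm:A},
\[
\Ave_{|S|=k}\TV(X_S,\bar X_S)\le C\sqrt\lambda\,\frac{k}{\sqrt n}\,(\log n)^{7/2}.
\]
\end{thmalpha}

Total variation is unaffected by rescaling coordinates. Theorem \ref{thm:B} therefore applies to every log-concave vector with non-constant coordinates, with $\lambda$ the norm of its correlation matrix. For example, $\lambda=1$ for every unconditional convex body, and in particular for every Orlicz or Musielak--Orlicz ball, without any growth condition. If $X$ is exchangeable, the averages can be dropped.

Elementary examples show that the threshold $\sqrt n$ cannot be improved.

\begin{thmalpha}\label{thm:C}
There is an absolute constant $c>0$ such that the following hold for $2\le k\le n$.
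\begin{enumerate}
\item[(i)] There is an isotropic vector $X$, uniformly distributed on a convex body in $\R^n$, with $\Ave_{|S|=k}W_2^2(X_S,\bar X_S)\ge ck^2/n$. Moreover, $\Ave_{|S|=k}\TV(X_S,\bar X_S)\to1$ whenever $k/\sqrt n\to\infty$.
\item[(ii)] There is a Gaussian vector $X$ with unit variances and $\lambda\le3/2$ such that $\TV(X_S,\bar X_S)\ge c\min\{1,k/\sqrt n\}$ for every $S$ of size $k$.
\end{enumerate}
\end{thmalpha}

Thus, for bounded $\lambda$, Theorem \ref{thm:A} is optimal and Theorem \ref{thm:B} is optimal up to the logarithmic factor. We do not know whether that factor can be removed.

The thin-shell estimates for Orlicz balls in \cite{AP} are governed by the variance of the square of a single Gibbs variable. The same kind of one-dimensional quantity describes typical coordinate projections of every convex body.

\begin{coralpha}\label{cor:D}
Let $X$ be isotropic and log-concave in $\R^n$, and put $v_S=\frac1{4k}\sum_{i\in S}\Var[X_i^2]$. Then
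\[
\Ave_{|S|=k}W_1\Big(|X_S|-\sqrt k,\ \mathcal N(0,v_S)\Big)\le C\Big(\frac k{\sqrt n}+\frac1{\sqrt k}\Big).
\]
\end{coralpha}

Let us describe the method. We observe $X$ through Gaussian noise, as in Eldan's stochastic localization \cite{E13}, and then resample each coordinate independently from its conditional law. As the noise decreases, the resampled vector moves from $\bar X$ to $X$, in the spirit of Gaussian interpolation arguments. Its velocity is a degenerate quadratic statistic in the barycenters of the coordinate sections of the conditional measure. A problem about $k$ coordinates thereby becomes a problem about pairs, and averaging over $S$ produces the factor $k/n$. The sum over pairs is estimated by combining the KLS theorem with the regularity of these barycenters.

\section{Preliminaries}

The letters $C,c$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. We write $|\cdot|$ for the Euclidean norm, $\|B\|$ for the operator norm, and $\|B\|_{(p)}=(\frac1n\Tr|B|^p)^{1/p}$ for the normalized Schatten norms of an $n\times n$ matrix. For $r\in(0,1)$ we put
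\[
\omega(r)=\min\{r,1-r\},\qquad L(r)=\log\big(e/\omega(r)\big).
\]

\subsection{Isotropic log-concave measures}

A random vector is isotropic if it is centered and has identity covariance. We use two recent results. The KLS theorem \cite{BKL,BK} states, after a linear change of variables, that every log-concave vector $Y$ and every locally Lipschitz $F$ satisfy
\begin{equation}\label{eq:KLS}
\Var F(Y)\le C\,\E\big\la\Cov(Y)\nabla F(Y),\nabla F(Y)\big\ra .
\end{equation}
By \cite{CK,Le} (see \cite[Theorem 2]{KL26}), an isotropic log-concave $Y$ satisfies, in every orthonormal basis and for every $i$,
\begin{equation}\label{eq:third}
\sum_{j,l}\big(\E[Y_iY_jY_l]\big)^2\le8 .
\end{equation}

The following facts are classical, see \cite{Bo} and \cite[Section 5]{LV}. Let $\xi$ be an isotropic log-concave variable with density $p$ and distribution function $F$. Then $I=p\circ F^{-1}$ is concave, and
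\begin{equation}\label{eq:1d}
c\,\omega(r)\le I(r)\le1,\qquad |F^{-1}(r)|\lesssim L(r).
\end{equation}
An isotropic log-concave density on $\R^2$ is bounded by $Ce^{-c|x|}$. An isotropic log-concave density $h$ on $\R^k$ satisfies $h(z)\ge e^{-Ck}\sup h$ for $|z|\le1/9$.

\begin{lemma}\label{lem:shift}
If $Y$ is isotropic and log-concave in $\R^k$, then $\TV(Y+v,Y)\lesssim k|v|$ for all $v\in\R^k$.
\end{lemma}

\begin{proof}
Let $h$ be the density of $Y$, let $|z|\le1/9$ and $0<\delta\le1/2$. Log-concavity gives $h((1-\delta)x+\delta z)\ge e^{-Ck\delta}h(x)$. Hence the density of $(1-\delta)Y+\delta z$ is at most $e^{C'k\delta}h$, and $\TV((1-\delta)Y+\delta z,Y)\lesssim k\delta$. Comparing with the case $z=0$ proves the claim for $|v|\le1/9$. For larger $|v|$ it is trivial.
\end{proof}

\subsection{Wasserstein distances}

Put $\|h\|_{H^{-1}(\mu)}=\sup\{\int\varphi h\,d\mu:\int|\nabla\varphi|^2d\mu\le1\}$. By \cite{Pe}, $W_2(\nu,\mu)\le2\|\frac{d\nu}{d\mu}-1\|_{H^{-1}(\mu)}$. Together with \eqref{eq:KLS} this shows that, for isotropic log-concave $\mu$ and any probability measure $\nu$,
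\begin{equation}\label{eq:dens}
\nu\le D\mu\quad\Longrightarrow\quad W_2(\nu,\mu)\lesssim\sqrt D .
\end{equation}
Next, let $(\nu_t)$ be a weakly continuous curve of probability measures with finite second moments. Suppose that for all $\varphi\in C_c^\infty$ the map $t\mapsto\int\varphi\,d\nu_t$ is absolutely continuous, with derivative at most $s(t)\|\nabla\varphi\|_{L^2(\nu_t)}$ in absolute value. Then, by \cite[Theorem 8.3.1]{AGS} and the Riesz representation theorem,
\begin{equation}\label{eq:speed}
W_2(\nu_0,\nu_T)\le\int_0^Ts(t)\,dt .
\end{equation}

\subsection{Stochastic localization}\label{sec:SL}

Let $G$ be an independent standard Gaussian vector. Replacing $X$ by $(X+\varepsilon G)/\sqrt{1+\varepsilon^2}$ keeps the variances equal to one and does not increase $\lambda$. As $\varepsilon\to0$, the distance $W_2$ converges and $\TV$ is lower semicontinuous. After dividing by $\sqrt\lambda$, we may therefore assume in Sections \ref{sec:interp}--\ref{sec:TV} that $X$ has a smooth positive density $f$ and that
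\begin{equation}\label{eq:norm}
\Cov X\le \mathrm{Id},\qquad\Var X_i=1/\lambda\quad(1\le i\le n),\qquad1\le\lambda\le n.
\end{equation}

We recall the basic properties of the process of \cite{E13,LV17}, as presented in \cite[Section 2]{KL26}. Let $\theta_t=tX+B_t$, where $B$ is an independent Brownian motion. The conditional law $\mu_t$ of $X$ given $(\theta_s)_{s\le t}$ has density proportional to $e^{\la\theta_t,x\ra-t|x|^2/2}f(x)$. We write $\E_t$ and $\Cov_t$ for expectation and covariance under $\mu_t$, and $a_t$ and $A_t$ for its barycenter and covariance matrix.

The measure $\mu_t$ is $t$-strongly log-concave, so $A_t\le\mathrm{Id}/t$. The barycenter $a_t$ is a smooth function of $\theta_t$ with Jacobian matrix $A_t$. There is a Brownian motion $W$ such that, for bounded $\varphi$,
\begin{equation}\label{eq:mart}
d\,\E_t\varphi(X)=\la\Cov_t(X,\varphi(X)),dW_t\ra .
\end{equation}
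Let $\alpha_i$ be the eigenvalues of $A_t$, and let $\chi_{ijl}$ be the third moments of the isotropic image of $\mu_t$ in an eigenbasis. For smooth $\phi$, the drift of $\Tr\phi(A_t)$ equals
\begin{equation}\label{eq:ito}
-\sum_i\phi'(\alpha_i)\alpha_i^2+\frac12\sum_{i,j,l}\frac{\phi'(\alpha_i)-\phi'(\alpha_j)}{\alpha_i-\alpha_j}\,\alpha_i\alpha_j\alpha_l\,\chi_{ijl}^2 .
\end{equation}

\section{An interpolation between a measure and the product of its marginals}\label{sec:interp}

Let $\mu_{t,i}$ be the $i$th marginal of $\mu_t$, let $\sigma_{t,i}^2$ be its variance, and put $m_{t,i}(y)=\E_t[X-a_t\mid X_i=y]\in\R^n$. For a set $S$ of size $k$ define, on $\R^S$,
\[
\pi_t=\bigotimes_{i\in S}\mu_{t,i},\qquad\nu_t=\E\pi_t,\qquad U_t(y)=\sum_{i<j,\ i,j\in S}\la m_{t,i}(y_i),m_{t,j}(y_j)\ra .
\]
The process $\mu_t$ does not depend on $S$. This is what will allow us to average over $S$, using that two given indices both lie in a uniformly chosen $S$ with probability at most $k^2/n^2$.

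\begin{lemma}\label{lem:interp}
The measure $\nu_0$ is the law of $\bar X_S$, and $W_2^2(\nu_T,X_S)\le2k/T$. Moreover, as signed measures,
\[
\nu_T-\nu_0=\int_0^T\E[U_t\,\pi_t]\,dt .
\]
\end{lemma}

\begin{proof}
The first claim is clear. Given $\theta_T$, draw $Y$ with law $\pi_T$ independently of $X$. Then $\E(Y_i-X_i)^2=2\E\sigma_{T,i}^2\le2/T$, which gives the second claim.

Since $\|U_t\|_{L^1(\pi_t)}\le k^2\Tr A_t$ and $\E\Tr A_t\le n$, both sides of the identity are finite signed measures. It suffices to test them on products $\prod_{i\in S}\varphi_i(y_i)$ of bounded functions. The processes $\E_t\varphi_i(X_i)$ are bounded martingales. By \eqref{eq:mart}, the covariation of the $i$th and the $j$th of them has derivative
\[
\iint\varphi_i(y)\varphi_j(z)\la m_{t,i}(y),m_{t,j}(z)\ra\,d\mu_{t,i}(y)\,d\mu_{t,j}(z).
\]
It\^o's formula for their product gives the result.
\end{proof}

We need an upper bound for $A_t$ and a lower bound for its diagonal. The first is a variant of an estimate of Guan \cite{Gu}, see also \cite{KL25}, and follows his idea of letting the test function change with time. With \eqref{eq:third} available, the proof is short.

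\begin{lemma}\label{lem:trace}
For $p\ge400$ and $t\ge0$ we have $\E\Tr A_t^p\le(49p)^p\Tr A_0^p$. In particular, if $\Cov X\le\mathrm{Id}$, then $(\E\|A_t\|^5)^{1/5}\lesssim\min\{\log n,1/t\}$.
\end{lemma}

\begin{proof}
Let $K=48p$. For $0<\alpha\le1/t$ put
\[
w=\frac{Kt\alpha}{1+Kt\alpha},\qquad g=\frac{\alpha}{1+Kt\alpha},\qquad\phi_t(\alpha)=\alpha^2g^{p-2},\qquad q=2+(p-2)(1-w).
\]
Direct differentiation gives
\[
\alpha\phi_t'=q\phi_t,\qquad\phi_t''\le q^2g^{p-2},\qquad\partial_t\phi_t=-(p-2)K(1-w)\alpha^3g^{p-2}.
\]
The function $q^2g^{p-2}$ is nondecreasing in $\alpha$, because $\alpha\,\partial_\alpha\log(q^2g^{p-2})=(p-2)(1-w)(1-2w/q)\ge0$. Hence the coefficient of $\chi_{ijl}^2$ in the second sum of \eqref{eq:ito} is at most the value of $\alpha^3q^2g^{p-2}$ at $\max\{\alpha_i,\alpha_j,\alpha_l\}$. We bound this value by the sum of the values at $\alpha_i,\alpha_j,\alpha_l$ and use \eqref{eq:third}. The drift of $\Tr\phi_t(A_t)$ is then at most the sum over the eigenvalues of
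\[
\alpha^3g^{p-2}\big(12q^2-(p-2)K(1-w)\big).
\]
This is nonpositive. Indeed, $12q^2\le96+24(p-2)^2(1-w)^2$. Each of these two terms is at most $\frac12(p-2)K(1-w)$, the first because $1-w\ge1/(1+K)$.

Thus $\Tr\phi_t(A_t)$ is a nonnegative local supermartingale, and $\E\Tr\phi_t(A_t)\le\Tr A_0^p$. Since $\phi_t(\alpha)\ge(1+K)^{-p}\alpha^p$, the first claim follows. For the second, take $p=\max\{400,\log n\}$.
\end{proof}

\begin{lemma}\label{lem:small}
For all $t,\delta>0$ and all $i$, we have $\Pro\big[\lambda(1+t)\sigma_{t,i}^2\le\delta\big]\lesssim\delta$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{t,i}$. By \eqref{eq:KLS} and \eqref{eq:norm}, the Poincar\'e constant of $\theta_t$ is at most $Ct^2+t$. Since $A_t^2\le A_t/t$,
\[
\lambda^{-1}-\E\sigma^2=\Var\la a_t,e_i\ra\le(Ct^2+t)\,\E|A_te_i|^2\le(Ct+1)\,\E\sigma^2 .
\]
Hence $\E\sigma^2\ge c/(\lambda(1+t))$, and it remains to show that $\Pro[\sigma\le r]\lesssim r^2/\E\sigma^2$.

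Let $\Phi(s,y)$ be the log-concave density of $(X_i,\theta_t)$. Let $(X_i,\theta_t,\zeta)$ have density $e^{-z}$ on the convex set $\{(s,y,z):z\ge-\log\Phi(s,y)\}$. Let $\ell(y,z)$ be the length of the chord of this set in the $s$-direction, and put $\Lambda=\ell(\theta_t,\zeta)$. Given $(\theta_t,\zeta)$, the variable $X_i$ is uniform on a chord, and this chord contains the maximum point of $\Phi(\cdot,\theta_t)$. Therefore
\begin{equation}\label{eq:chord}
\tfrac1{12}\E[\Lambda^2\mid\theta_t]\le\sigma^2\le\E[\Lambda^2\mid\theta_t].
\end{equation}

The function $\ell$ is concave on its support. By Pr\'ekopa's theorem, $N(r)=\iint\mathbf 1_{\{\ell>r\}}e^{-z}\,dy\,dz$ is a nonincreasing log-concave probability density on $(0,\infty)$. Put $N_0=N(0+)$. The hazard rate of $N$ is nondecreasing, so $N(r)\ge N_0\int_r^\infty N$. This gives $N(r)\ge N_0(1-rN_0)$ and $\int_r^\infty N\le e^{-N_0r}$. Consequently,
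\[
\Pro[\Lambda\le r]=\int_0^r(N(r')-N(r))\,dr'\le r^2N_0^2,\qquad\E\Lambda^2=3\int_0^\infty r^2N(r)\,dr\le\frac6{N_0^2}.
\]
By \eqref{eq:chord} and Markov's inequality, $\Pro[\Lambda\le5\sigma\mid\theta_t]\ge1/2$. Hence
\[
\Pro[\sigma\le r]\le2\Pro[\Lambda\le5r]\le50r^2N_0^2\le300r^2/\E\sigma^2.\qedhere
\]
\end{proof}

\section{The barycenters of parallel sections}\label{sec:sections}

In this section $Y$ is any log-concave vector in $\R^n$ with a smooth positive density and covariance matrix $A$. Later its law will be $\mu_t$. Put
\[
\tilde Y=A^{-1/2}(Y-\E Y),\qquad\sigma_i^2=A_{ii},\qquad u_i=A^{1/2}e_i/\sigma_i .
\]
The $u_i$ are unit vectors, $\la\tilde Y,u_i\ra$ is the standardized $i$th coordinate, and $\sum_i\sigma_i^2u_iu_i^T=A$. We parametrize sections by quantiles. With $F_i$ the distribution function of $Y_i$, let
\[
\tilde m_i(r)=\E[\tilde Y\mid F_i(Y_i)=r],\qquad\tilde Q_i(r)=\int_r^1\tilde m_i=\Cov\big(\tilde Y,\mathbf 1_{\{F_i(Y_i)>r\}}\big).
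\]

\begin{lemma}\label{lem:reg}
The curve $\tilde m_i$ is locally Lipschitz on $(0,1)$, and
\[
|\tilde m_i|\lesssim L,\qquad|\tilde m_i'|\lesssim L/\omega\quad\text{a.e.},\qquad|\tilde Q_i|\lesssim\omega L .
\]
\end{lemma}

\begin{proof}
Let $\xi=\la\tilde Y,u_i\ra$, with $p,F,I$ as in \eqref{eq:1d}. Let $\eta=\la\tilde Y,\theta\ra$ for a unit vector $\theta$. We first claim that
\begin{equation}\label{eq:condmean}
\E\big[|\eta|\ \big|\ \xi=y\big]\lesssim L(r),\qquad y=F^{-1}(r).
\end{equation}
For $\theta=u_i$ this is \eqref{eq:1d}. For $\theta\perp u_i$, the pair $(\xi,\eta)$ has density at most $Ce^{-c|z|}$ at $(y,z)$. Hence $p(y)\E[|\eta|\mid\xi=y]\le Bp(y)+Ce^{-c'B}$ for every $B>0$. Since $p(y)\ge c\,\omega(r)$, a large multiple $B$ of $L(r)$ gives the claim. The general case follows by decomposing $\theta$. This proves the bound on $\tilde m_i$. The bound on $\tilde Q_i$ follows by integration, as $\int_0^1\tilde m_i=0$.

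Now fix $r$ and write $L=L(r)$, $\omega=\omega(r)$. The function $\psi(z)=\log(1+e^z)$ is positive, convex and log-concave, and $\psi(z)-\psi(-z)=z$. By Pr\'ekopa's theorem the two functions
\[
V_\pm(y)=p(y)\,\E[\psi(\pm\eta/L)\mid\xi=y]
\]
are log-concave, and $\E[\eta\mid\xi=y]=L\,(V_+(y)-V_-(y))/p(y)$.

Consider the interval $J=F^{-1}([r-\omega/2,r+\omega/2])$. On $J$ we have $c\le V_\pm/p\le C$, by \eqref{eq:condmean} and Jensen's inequality. Concavity of $I$ gives $I(r)/2\le p\le3I(r)/2$ on $J$. In particular, $J$ extends at least $\omega/(3I(r))$ to each side of $F^{-1}(r)$.

The concave functions $\log V_\pm$ and $\log p$ thus have bounded oscillation on $J$. Their derivatives at $F^{-1}(r)$ are therefore at most $CI(r)/\omega$ in absolute value. The derivative of $\E[\eta\mid\xi=y]$ at this point is then at most $CLI(r)/\omega$ in absolute value. It remains to use $dy/dr=1/I(r)$ and to take the supremum over $\theta$.
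\end{proof}

The next two lemmas are needed only for Theorem \ref{thm:B}. The first is a dimension-free trace inequality that holds uniformly up to the edge of the support.

\begin{lemma}\label{lem:hyper}
Let $\xi=\la\tilde Y,u\ra$ for a unit vector $u$, and let $p$ be the density of $\xi$. For all $y\in\R$ and $\varphi\in C_c^\infty(\R^n)$,
\[
p(y)^2\,\E[\varphi(\tilde Y)\mid\xi=y]^2\lesssim\E\varphi(\tilde Y)^2+\E|\nabla\varphi(\tilde Y)|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\tilde Y$, let $h$ be its density, and let $\mu^y$ be its conditional law on $\{\xi=y\}$. By \eqref{eq:1d}, one of the quartiles $y'$ of $\xi$ satisfies $|y-y'|\ge1/4$ and $p(y')\ge c$. Let $(Y^0,Y^1)$ be an optimal coupling of $\mu^y$ and $\mu^{y'}$. Put $w=W_2(\mu^y,\mu^{y'})$ and $Y^s=(1-s)Y^0+sY^1$.

We apply McCann's interpolation inequality \cite{Mc} in $u^\perp$. It says that the density of $Y^s$ on its hyperplane is at most the weighted geometric mean of the densities of $Y^0$ and $Y^1$ at the corresponding points. By log-concavity it is therefore at most $h/(p(y)^{1-s}p(y')^s)$. If $\tau$ is independent and uniform on $[0,1]$, then the law of $Y^\tau$ is at most $D\mu$, where
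\[
1\le D=\frac1{|y-y'|\min\{p(y),p(y')\}}\lesssim\frac1{p(y)} .
\]

Let $\kappa_0$ and $\kappa_1$ be the laws of $Y^\tau$ conditioned on $\tau\le1/4$ and on $\tau\ge3/4$. Both are at most $4D\mu$. Also $W_2(\kappa_0,\mu^y)\le w/4$ and $W_2(\kappa_1,\mu^{y'})\le w/4$. The triangle inequality and \eqref{eq:dens} give $w\le w/2+C\sqrt D$, so $w\lesssim\sqrt D$. Finally,
\begin{align*}
|\E\varphi(Y^0)|&\le\E|\varphi(Y^\tau)|+\E\big[|\nabla\varphi(Y^\tau)|\,|Y^1-Y^0|\big]\\
&\le\sqrt D\,\|\varphi\|_{L^2(\mu)}+w\sqrt D\,\|\nabla\varphi\|_{L^2(\mu)}\lesssim D\big(\|\varphi\|_{L^2(\mu)}+\|\nabla\varphi\|_{L^2(\mu)}\big).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:bessel}
Let $\Gamma(r)=\min\{1,\sqrt n\,\omega(r)L(r)\}$. For all $r\in(0,1)$ and $\theta\in\R^n$,
\[
\sum_{j=1}^n\sigma_j^2\la\theta,\tilde Q_j(r)\ra^2\lesssim\|A\|\,\Gamma(r)^2|\theta|^2 .
\]
\end{lemma}

\begin{proof}
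The bound with $\sqrt n\,\omega L$ in place of $\Gamma$ follows from Lemma \ref{lem:reg} and $\sigma_j^2\le\|A\|$. For the bound with $1$ in place of $\Gamma$ we use the Bochner method, as in \cite{CFM,K09}.

Let $e^{-V}$ be the density of $\tilde Y$ and $\mathcal L=\Delta-\la\nabla V,\nabla\ra$. For $w\in C_c^\infty(\R^n)$, Bochner's formula and \eqref{eq:KLS} give
\[
\E\|\nabla^2w\|_{HS}^2+\E|\nabla w|^2\lesssim\E(\mathcal Lw)^2,
\]
where all functions are evaluated at $\tilde Y$. Let $\xi_j=\la\tilde Y,u_j\ra$ have density $p_j$ and $r$-quantile $y_j$. Integration by parts gives
\[
\E[-\mathcal Lw\,\mathbf 1_{\{\xi_j>y_j\}}]=p_j(y_j)\,\E[\partial_{u_j}w\mid\xi_j=y_j].
\]
By Lemma \ref{lem:hyper} and $\sum_j\sigma_j^2u_ju_j^T=A$,
\[
\sum_j\sigma_j^2\,\E[\mathcal Lw\,\mathbf 1_{\{\xi_j>y_j\}}]^2\lesssim\E\la A\nabla w,\nabla w\ra+\E\Tr\big(A(\nabla^2w)^2\big)\lesssim\|A\|\,\E(\mathcal Lw)^2 .
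\]
The functions $\mathcal Lw$ are dense among the mean-zero functions in $L^2(e^{-V})$, see \cite{CFM}. We conclude by approximating $x\mapsto\la\theta,x\ra$.
\end{proof}

\section{Asymptotic independence in Wasserstein distance}\label{sec:W}

Fix $t>0$. We apply the notation of Section \ref{sec:sections} to $Y$ with law $\mu_t$, and drop the index $t$ where no confusion can arise.

Each $\mu_{t,i}$ is $t$-strongly log-concave, hence a $1$-Lipschitz image of $\mathcal N(0,1/t)$. By the min-max principle (see \cite{Mi}), the form $\int(\psi')^2d\mu_{t,i}$ has an orthonormal eigenbasis $1,\psi_{i1},\psi_{i2},\dots$ with eigenvalues $\gamma_{ia}\ge at$. Put
\[
\tilde v_{ia}=\Cov(\tilde Y,\psi_{ia}(Y_i)),\qquad v_{ia}=A^{1/2}\tilde v_{ia},\qquad H=\sum_{i=1}^n\sum_{a\ge1}\gamma_{ia}^{-1/2}\,v_{ia}v_{ia}^T .
\]
Then $m_{t,i}=\sum_av_{ia}\psi_{ia}$. The products $\psi_{ia}(y_i)\psi_{jb}(y_j)$, $i<j$, are orthonormal eigenfunctions for the product measure $\pi_t$. Therefore
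\begin{equation}\label{eq:H-1}
\|U_t\|_{H^{-1}(\pi_t)}^2=\sum_{i<j,\ i,j\in S}\ \sum_{a,b\ge1}\frac{\la v_{ia},v_{jb}\ra^2}{\gamma_{ia}+\gamma_{jb}},\qquad\Ave_{|S|=k}\|U_t\|_{H^{-1}(\pi_t)}^2\le\frac{k^2}n\,\|H\|_{(2)}^2,
\end{equation}
where we used $\gamma_{ia}+\gamma_{jb}\ge\sqrt{\gamma_{ia}\gamma_{jb}}$.

Estimating $H$ through $\|A_t\|$ would cost a power of $\log n$. To avoid this we split $H$ into frequency bands and use Schatten norms. For $\beta>0$ let
\[
N_\beta=\sum_{(i,a):\ \beta\le\gamma_{ia}<2\beta}\tilde v_{ia}\tilde v_{ia}^T .
\]

\begin{lemma}\label{lem:bands}
For all $\beta>0$ and $p\ge1$,
\[
\|N_\beta\|_{(p)}\lesssim\beta\,(\beta/t)^{1/p}\,\|A\|_{(p)}\qquad\text{and}\qquad\|N_\beta\|_{(1)}\lesssim\frac1n\sum_{i=1}^n(\beta\sigma_i^2)^{-1/3}.
\]
\end{lemma}

\begin{proof}
For a vector $c=(c_{ia})$ indexed by the pairs in the band, put $F_c(y)=\sum c_{ia}\psi_{ia}(y_i)$. Define a positive linear map $\Psi$ on symmetric matrices by
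\[
\la\Psi(B)c,c\ra=\E\la B\nabla F_c(Y),\nabla F_c(Y)\ra .
\]
Since $\tilde Y$ is isotropic, \eqref{eq:KLS} gives $|\sum c_{ia}\tilde v_{ia}|^2\le\Var F_c(Y)\le C\la\Psi(A)c,c\ra$. The Gram matrix of the $\tilde v_{ia}$ has the same nonzero eigenvalues as $N_\beta$. Hence $\Tr N_\beta^p\le C^p\Tr\Psi(A)^p$.

Now $\Psi(\mathrm{Id})=\operatorname{diag}(\gamma_{ia})\le2\beta\,\mathrm{Id}$. For a unit vector $c$, Jensen's inequality therefore gives $\la\Psi(A)c,c\ra^p\le(2\beta)^{p-1}\la\Psi(A^p)c,c\ra$. We sum this over an eigenbasis of $\Psi(A)$. Each $i$ contributes at most $2\beta/t$ pairs to the band, so
\[
\Tr\Psi(A)^p\le(2\beta)^{p-1}\sum_{(i,a)}\gamma_{ia}(A^p)_{ii}\le(2\beta)^p\,\frac{2\beta}t\,\Tr A^p .
\]
This proves the first bound.

For the second it suffices to show that $\sum_{a:\gamma_{ia}\ge\beta}|\tilde v_{ia}|^2\lesssim(\beta\sigma_i^2)^{-1/3}$. By Lemma \ref{lem:reg}, the full sum over $a$ equals $\int_0^1|\tilde m_i|^2\lesssim1$. We may thus assume that $\delta=(\beta\sigma_i^2)^{-1/2}<1/2$. Let $g$ be the continuous function that equals $\tilde m_i$ on $[\delta,1-\delta]$ and is constant on each of the two remaining intervals. Lemma \ref{lem:reg} and the bound $F_i'\le1/\sigma_i$ give
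\[
\int_0^1|\tilde m_i-g|^2\lesssim\delta L(\delta)^2,\qquad\int|(g\circ F_i)'|^2\,d\mu_{t,i}\lesssim\frac{L(\delta)^2}{\delta\sigma_i^2}.
\]
The sum in question is therefore at most $CL(\delta)^2\big(\delta+(\delta\beta\sigma_i^2)^{-1}\big)\lesssim\delta^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $p=400$ and $\rho=1+t$, and put
\[
P=1+\|\rho A_t\|_{(p)},\qquad Z=1+\frac1n\sum_{i=1}^n(\rho\sigma_{t,i}^2)^{-1/3}.
\]
By Lemma \ref{lem:trace} for $t\le1$, and by $A_t\le\mathrm{Id}/t$ for $t\ge1$, we have $\E P^8\lesssim1$. Lemma \ref{lem:small} gives $\E Z^2\lesssim\lambda^{2/3}$.

Define $s$ by $1/s=1/2-1/p$. By H\"older's inequality for Schatten norms,
\[
\|H\|_{(2)}\le\sum_{b\in2^{\mathbb Z}}(\rho b)^{-1/2}\|A^{1/2}N_{\rho b}A^{1/2}\|_{(2)}\le\rho^{-3/2}P\sum_{b\in2^{\mathbb Z}}b^{-1/2}\|N_{\rho b}\|_{(s)} .
\]
In this notation, Lemma \ref{lem:bands} reads
\[
\|N_{\rho b}\|_{(p)}\lesssim b^{1+1/p}(\rho/t)^{1/p}P,\qquad\|N_{\rho b}\|_{(1)}\lesssim b^{-1/3}Z .
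\]
For $b\le1$ we use $\|\cdot\|_{(s)}\le\|\cdot\|_{(p)}$. For $b>1$ we use $\|\cdot\|_{(s)}\le\|\cdot\|_{(1)}^{1-\kappa}\|\cdot\|_{(p)}^\kappa$, where $\kappa=\frac{p+2}{2p-2}\in(0.5,0.504)$. This yields
\[
\|N_{\rho b}\|_{(s)}\lesssim\min\{b,b^{0.35}\}\,(\rho/t)^{1/p}PZ^{1/2}.
\]
The series over $b$ thus converges, and $\|H\|_{(2)}\lesssim\rho^{-3/2}(\rho/t)^{1/p}P^2Z^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:EH}
\big(\E\|H\|_{(2)}^2\big)^{1/2}\lesssim\lambda^{1/6}(1+t)^{-3/2}(1+1/t)^{1/p}.
\end{equation}
The right-hand side is integrable on $(0,\infty)$.

For $\varphi\in C_c^\infty(\R^S)$, Lemma \ref{lem:interp} gives
\[
\Big|\frac d{dt}\int\varphi\,d\nu_t\Big|\le\E\big[\|U_t\|_{H^{-1}(\pi_t)}\|\nabla\varphi\|_{L^2(\pi_t)}\big]\le\big(\E\|U_t\|_{H^{-1}(\pi_t)}^2\big)^{1/2}\|\nabla\varphi\|_{L^2(\nu_t)} .
\]
We apply \eqref{eq:speed} and let $T\to\infty$. Minkowski's inequality, \eqref{eq:H-1} and \eqref{eq:EH} then give
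\[
\Big(\Ave_{|S|=k}W_2^2(X_S,\bar X_S)\Big)^{1/2}\le\frac k{\sqrt n}\int_0^\infty\big(\E\|H\|_{(2)}^2\big)^{1/2}dt\lesssim\lambda^{1/6}\frac k{\sqrt n}.
\]
Undoing the normalization \eqref{eq:norm} multiplies the distances by $\sqrt\lambda$, which completes the proof.
\end{proof}

\begin{rmk}\label{rem:general}
With no assumption on the variances, every log-concave $X$ satisfies
\[
\Ave_{|S|=k}W_2^2(X_S,\bar X_S)\lesssim\|\Cov X\|\,\frac{k^2\log n}n .
\]
To see this, normalize so that $\Cov X\le\mathrm{Id}$. Applying \eqref{eq:KLS} to finite sums $\sum c_{ia}\gamma_{ia}^{-1/2}\psi_{ia}(y_i)$ gives $\sum_{i,a}\gamma_{ia}^{-1}\tilde v_{ia}\tilde v_{ia}^T\le C\|A\|\,\mathrm{Id}$. Since $\sum_{j,b}|\tilde v_{jb}|^2\lesssim n$, the average in \eqref{eq:H-1} is at most $Ck^2\|A_t\|^3/n$. It remains to use Lemma \ref{lem:trace} and $\int_0^\infty\min\{\log n,1/t\}^{3/2}dt\lesssim\sqrt{\log n}$.
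\end{rmk}

\section{Asymptotic independence in total variation}\label{sec:TV}

We now have to estimate $U_t$ in $L^2$, where high frequencies are no longer damped. In the notation of Section \ref{sec:sections}, put
\[
m_i=A^{1/2}\tilde m_i,\qquad Q_i=A^{1/2}\tilde Q_i,\qquad M_i=\int_0^1m_im_i^T\,dr=\Cov\big(\E[Y\mid Y_i]\big).
\]

\begin{lemma}\label{lem:pairs}
We have
\[
\sum_{i,j=1}^n\Tr(M_iM_j)\lesssim(\log n)^4\,\|A\|^3\sum_{i=1}^n\sigma_i^{-2}.
\]
\end{lemma}

\begin{proof}
Since $Q_i'=-m_i$, integration by parts gives $M_i=\int_0^1Q_i\,(m_i')^T\,dr$. By Lemma \ref{lem:reg}, the boundary terms vanish and the integral converges absolutely. Hence
\[
\sum_{i,j}\Tr(M_iM_j)=\int_0^1\!\!\int_0^1\sum_{i,j}\frac{\sigma_j}{\sigma_i}\la m_i'(r),Q_j(r')\ra\cdot\frac{\sigma_i}{\sigma_j}\la m_j'(r'),Q_i(r)\ra\,dr\,dr' .
\]
Lemma \ref{lem:bessel} with $\theta=A\tilde m_i'(r)$, followed by Lemma \ref{lem:reg}, gives
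\[
\sum_{i,j}\frac{\sigma_j^2}{\sigma_i^2}\la m_i'(r),Q_j(r')\ra^2\lesssim\|A\|^3\,\Gamma(r')^2\,\frac{L(r)^2}{\omega(r)^2}\sum_i\sigma_i^{-2}.
\]
The same estimate holds for the second factor with $r$ and $r'$ exchanged. By the Cauchy--Schwarz inequality, the double integral is at most
\[
C\|A\|^3\sum_i\sigma_i^{-2}\,\Big(\int_0^1\frac{\Gamma L}\omega\,dr\Big)^2 .
\]
Splitting the last integral at $\omega=n^{-1/2}$ shows that it is at most $C(\log n)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The summands of $U_t$ are orthogonal in $L^2(\pi_t)$, so $\|U_t\|_{L^2(\pi_t)}^2=\sum_{i<j,\ i,j\in S}\Tr(M_iM_j)$. Put $Z_i=(\lambda(1+t)\sigma_{t,i}^2)^{-1}$ and $\bar Z=\frac1n\sum_iZ_i$. Lemmas \ref{lem:interp} and \ref{lem:pairs} give
\[
\Ave_{|S|=k}\TV(\nu_0,\nu_T)\lesssim\sqrt\lambda\,\frac k{\sqrt n}(\log n)^2\int_0^T\sqrt{1+t}\ \E\big[\|A_t\|^{3/2}\bar Z^{1/2}\big]dt .
\]
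By Lemma \ref{lem:small}, $\Pro[Z_i>z]\lesssim1/z$. Truncating at $n^2$ and using the subadditivity of $z\mapsto z^{3/4}$, we obtain
\[
\E\bar Z^{3/4}\le\Big(\frac1n\sum_i\E\min\{Z_i,n^2\}\Big)^{3/4}+n^{-3/4}\sum_i\E\big[Z_i^{3/4}\mathbf 1_{\{Z_i>n^2\}}\big]\lesssim(\log n)^{3/4}.
\]
H\"older's inequality with exponents $3$ and $3/2$, together with Lemma \ref{lem:trace}, now yields
\[
\E\big[\|A_t\|^{3/2}\bar Z^{1/2}\big]\lesssim\sqrt{\log n}\,\min\{\log n,1/t\}^{3/2}.
\]
With $T=n^9$ we conclude that
\begin{equation}\label{eq:TVT}
\Ave_{|S|=k}\TV(\nu_0,\nu_T)\lesssim\sqrt\lambda\,\frac k{\sqrt n}(\log n)^{7/2}.
\end{equation}

It remains to pass from $\nu_T$ to the law $\nu_\infty$ of $X_S$. Let $R=\lambda\Cov X$ be the correlation matrix and $R_S$ its principal submatrix. Call $S$ good if $\|R_S-\mathrm{Id}\|_{HS}\le1/2$. Since
\[
\Ave_{|S|=k}\|R_S-\mathrm{Id}\|_{HS}^2\le\frac{k^2}{n^2}\Tr R^2\le\frac{\lambda k^2}n,
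\]
the proportion of sets that are not good is at most $2\sqrt\lambda\,k/\sqrt n$.

For good $S$, both $\nu_0$ and $\nu_\infty$ are log-concave with covariance at least $\mathrm{Id}/(2\lambda)$. Let $\mathcal G=\mathcal N(0,\eta^2\mathrm{Id})$ on $\R^S$, with $\eta=n^{-3}$. By Lemma \ref{lem:shift}, convolution with $\mathcal G$ moves each of $\nu_0$ and $\nu_\infty$ by at most $Ck^{3/2}\sqrt\lambda\,\eta\lesssim1/n$ in total variation. By Lemma \ref{lem:interp},
\[
\TV(\nu_T*\mathcal G,\nu_\infty*\mathcal G)\le W_1(\nu_T,\nu_\infty)/\eta\lesssim1/n .
\]
Convolution does not increase total variation, so $\TV(\nu_0,\nu_\infty)\le\TV(\nu_0,\nu_T)+C/n$ for good $S$. Together with \eqref{eq:TVT}, this completes the proof.
\end{proof}

\section{Lower bounds and the thin shell of coordinate projections}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) Let $X$ be uniform on the product of $\lfloor n/2\rfloor$ discs of radius $2$, multiplied by $[-\sqrt3,\sqrt3]$ if $n$ is odd. Then $X$ is isotropic. Let $N$ be the number of discs both of whose coordinates lie in a uniformly chosen $S$. It is a sum of pairwise negatively correlated indicators, so
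\[
\E N=\Big\lfloor\frac n2\Big\rfloor\frac{k(k-1)}{n(n-1)}\ge\frac{ck^2}n,\qquad\Var N\le\E N .
\]
The uniform law on a disc is not a product measure. Projecting any coupling onto these $N$ pairs of coordinates therefore gives $W_2^2(X_S,\bar X_S)\ge cN$.

The event that all $N$ pairs lie in their discs is certain for $X$. For $\bar X$ it has probability $(1-\delta)^N$, with an absolute constant $\delta>0$. Finally, $N\to\infty$ in probability when $k/\sqrt n\to\infty$.

(ii) Choose a symmetric matrix $J$ with zero diagonal, off-diagonal entries $\pm1$, and $\|J\|\le C_0\sqrt n$. Random signs give such a matrix for an absolute constant $C_0$. Let $X$ be centered Gaussian with covariance $R=\mathrm{Id}+J/(2C_0\sqrt n)$. Then $\|R_S-\mathrm{Id}\|_{HS}\ge ck/\sqrt n$ for every $S$ of size $k$. By \cite{DMR}, $\TV(\mathcal N(0,R_S),\mathcal N(0,\mathrm{Id}))\ge c\min\{1,\|R_S-\mathrm{Id}\|_{HS}\}$, and the claim follows.
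\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The Euclidean norm is $1$-Lipschitz. By Theorem \ref{thm:A}, replacing $X_S$ by $\bar X_S$ thus costs at most $Ck/\sqrt n$ on average. We have
\[
|\bar X_S|-\sqrt k=\frac{|\bar X_S|^2-k}{2\sqrt k}-\frac{(|\bar X_S|-\sqrt k)^2}{2\sqrt k}.
\]
The last term has expectation at most $k^{-3/2}\Var|\bar X_S|^2\lesssim k^{-1/2}$. By \eqref{eq:1d}, the independent centered variables $\bar X_i^2-1$ have variances bounded below and third absolute moments bounded above by absolute constants. Esseen's $L^1$ bound in the central limit theorem \cite{Es} shows that the first term is within $C/\sqrt k$ of $\mathcal N(0,v_S)$ in $W_1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AP} D. Alonso-Guti\'errez and J. Prochno, Thin-shell concentration for random vectors in Orlicz balls via moderate deviations and Gibbs measures, arXiv:2011.07523.
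\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AL} M. Arnese and D. Lacker, Approximate independence of typical marginals of high-dimensional probability measures, arXiv:2611.07460.
\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan, A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures, arXiv:2610.07728.
\bibitem{BW} F. Barthe and P. Wolff, Volume properties of high-dimensional Orlicz balls, arXiv:2106.01675.
\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.
\bibitem{Bo} S. Bobkov, Extremal properties of half-spaces for log-concave distributions, \emph{Ann. Probab.} 24 (1996).
\bibitem{CK} Y. Chen and B. Klartag, Digesting the proof of the sharp thin-shell inequality, arXiv:2607.23307.
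\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems, \emph{J. Funct. Anal.} 214 (2004).
\bibitem{DMR} L. Devroye, A. Mehrabian and T. Reddad, The total variation distance between high-dimensional Gaussians with the same mean, arXiv:1810.08693.
\bibitem{DF} P. Diaconis and D. Freedman, A dozen de Finetti-style results in search of a theory, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).
\bibitem{E13} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{Es} C.-G. Esseen, On mean central limit theorems, \emph{Kungl. Tekn. H\"ogsk. Handl. Stockholm} 121 (1958).
\bibitem{Gu} Q. Guan, A note on Bourgain's slicing problem, arXiv:2412.09075.
\bibitem{JP} S. Johnston and J. Prochno, A Maxwell principle for generalized Orlicz balls, arXiv:2012.11568.
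\bibitem{KP} Z. Kabluchko and J. Prochno, The maximum entropy principle and volumetric properties of Orlicz balls, \emph{J. Math. Anal. Appl.} 495 (2021).
\bibitem{KPS} Z. Kabluchko, J. Prochno and M. Sonnleitner, A probabilistic approach to Lorentz balls, arXiv:2303.04728.
\bibitem{K07} B. Klartag, A central limit theorem for convex sets, \emph{Invent. Math.} 168 (2007).
\bibitem{K09} B. Klartag, A Berry--Esseen type inequality for convex bodies with an unconditional basis, \emph{Probab. Theory Related Fields} 145 (2009).
\bibitem{KL25} B. Klartag and J. Lehec, Thin-shell bounds via parallel coupling, arXiv:2507.15495.
\bibitem{KL26} B. Klartag and J. Lehec, A note on slicing, arXiv:2611.32328.
\bibitem{LV17} Y. T. Lee and S. Vempala, Eldan's stochastic localization and the KLS hyperplane conjecture: an improved lower bound for expansion, \emph{Proc. FOCS} 2017.
\bibitem{Le} B. Letwin, The KLS constant is $O(\log^{1/4}n)$, arXiv:2607.24164.
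\bibitem{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and sampling algorithms, \emph{Random Structures Algorithms} 30 (2007).
\bibitem{Mc} R. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).
\bibitem{Mi} E. Milman, Spectral estimates, contractions and hypercontractivity, \emph{J. Spectr. Theory} 8 (2018).
\bibitem{Pe} R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).
\bibitem{RR} S. Rachev and L. R\"uschendorf, Approximate independence of distributions on spheres and their stability properties, \emph{Ann. Probab.} 19 (1991).
\end{thebibliography}

\end{document}
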